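\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lv}[1]{\langle #1\rangle}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sZ}{\mathsf Z}

\begin{document}

\title[Higher commuting varieties]{Higher commuting varieties of symplectic and orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

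\begin{abstract}
We determine the dimension and the top-dimensional irreducible components of the variety of commuting $r$-tuples in $\mathfrak{sp}_N$ and $\mathfrak{so}_N$, for all $r\ge4$ and all $N$ beyond an absolute constant, in characteristic $0$ or at least $11$. The condition $r\ge 4$ is sharp. This also gives the Krull dimension of the cohomology rings of the corresponding Frobenius kernels.

The main step is a character sum estimate for the cone of commuting triples in the centralizer of a nilpotent element.
\end{abstract}

\maketitle
\tableofcontents

Let $\Bbbk$ be an algebraically closed field of characteristic $p$, where $p=0$ or $p\ge11$. Let $V$ be an $N$-dimensional vector space with a non-degenerate alternating or symmetric form $\beta$. Let $G$ be its isometry group, and put $\g=\operatorname{Lie}G$ and $n=\lfloor N/2\rfloor$. Write $C_r(\g)$ for the variety of commuting $r$-tuples in $\g$, and $C_r(\cN)$ for the subvariety of tuples of nilpotent elements.

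For an isotropic subspace $W\subset V$ and a subspace $L\subset W$, set
\[
\fa(W)=\{x\in\g\mid xV\subset W\},\qquad
\fa(L,W)=\{x\in\g\mid xW=0,\ xL^\perp\subset W\}.
\]

\begin{thm}[Theorems \ref{thm:nil} and \ref{thm:all}]\label{thm:main}
There is an absolute constant $N_0$ such that for all $N\ge N_0$ and all $r\ge4$, both $C_r(\g)$ and $C_r(\cN)$ have dimension
\[
d_r(N):=\begin{cases}
(r+1)\binom{n+1}2 & \g=\mathfrak{sp}_{2n},\\[2pt]
(r+1)\binom n2 & \g=\mathfrak{so}_{2n},\\[2pt]
(r+1)\binom n2+2n+r-1 & \g=\mathfrak{so}_{2n+1}.
\end{cases}
\]
Their components of this dimension are as follows, with $W$ running over the maximal isotropic subspaces and $L$ over the lines in $W$:
\begin{itemize}
\item for $\mathfrak{sp}_{2n}$, the single component $\bigcup_W\fa(W)^r$;
\item for $\mathfrak{so}_{2n}$, the two components of $\bigcup_W\fa(W)^r$;
\item for $\mathfrak{so}_{2n+1}$, the single component $\bigcup_{L\subset W}\fa(L,W)^r$.
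\end{itemize}
\end{thm}

\begin{cor}[Section \ref{sec:last}]\label{cor:frob}
Suppose $p\ge 11$, $N\ge N_0$ and $r\ge4$. The cohomology ring $H^{\mathrm{ev}}(G_{(r)},\Bbbk)$ of the $r$-th Frobenius kernel of $G$ has Krull dimension $d_r(N)$.
\end{cor}

The formula is false for $r=3$ and all large $N$ (Proposition \ref{prop:three}). We have not computed $N_0$, and we do not treat small $N$ or the primes $p\le7$.

The case $r=2$ is due to Richardson \cite{Ri79}, Levy \cite{Le02} and Premet \cite{Pr03}. For $\mathfrak{gl}_n$, Levy, Ngo and \v Sivic \cite{LNS21} determined the dimensions when $r\ge7$, $n\ge4$ and $p\neq 2,3$. They also announced the symplectic formula for $C_r(\cN)$ for large enough $n$ and $r$; we are not aware that a proof has appeared. For a general simple Lie algebra they conjectured that the largest elementary subalgebras govern the dimension once $r$ is large. Pattanayak \cite{Pa26} proved the characteristic zero form of this conjecture, for $r$ sufficiently large in terms of the Lie algebra. The subalgebras themselves are known from \cite{Ma45} and \cite{PS18}. What is new in Theorem \ref{thm:main} is the upper bound, in both the symplectic and the orthogonal case, from the optimal value $r=4$ on.

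The approach of \cite{LNS21} is to fix a general element $e$ of the span of the tuple and to bound the remaining entries inside the centralizer $\g_e$. We begin in the same way. The difficulty for $r=4$ is that we need a good lower bound for the codimension of the cone of commuting triples in $\g_e$, for every Jordan type. Different groups of variables enter the same quadratic equations, so the codimensions they contribute cannot be added. We therefore count points over finite fields by Fourier inversion. Each Fourier coefficient factors over the groups of variables, and the degenerate coefficients turn out to be rare enough. This leaves only those $e$ whose Jordan blocks are nearly all of size two, and we treat them by linear algebra.

\subsection*{Notation}
Put $\eta=1$ in the symplectic case and $\eta=-1$ in the orthogonal case, and put $\sigma(t)=t(t+\eta)/2$. Then $\dim\g=\sigma(N)$, $\dim\fa(W)=\sigma(\dim W)$, and $\sigma(t+t')=\sigma(t)+\sigma(t')+tt'$. All constants implied by $O(\cdot)$ are absolute.

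\section{A first example}

We start with the family that competes with those of Theorem \ref{thm:main}. Let $m\le N/3$ be even. Let $e\in\g$ be nilpotent with $m$ Jordan blocks of size $3$ and all other blocks of size $1$. Then $W=e^2V$ is isotropic, and $e$ lies in the nilradical $\mathfrak u$ of the stabilizer $P$ of $W$. We have
\[
\dim\mathfrak u=\dim G/P=m(N-2m)+\sigma(m),\qquad [\mathfrak u,\mathfrak u]\subset\fa(W).
\]
So the commuting tuples in $\mathfrak u^r$ are cut out by $\binom r2\sigma(m)$ equations. Near $(e,0,\dots,0)$ the tuple determines $W=x_1^2V$. Letting $W$ vary, we get
\begin{equation}\label{eq:example}
\dim C_r(\cN)\ge(r+1)\bigl(m(N-2m)+\sigma(m)\bigr)-\binom r2\sigma(m).
\end{equation}
Taking $r=3$ and $m=4N/15+O(1)$ proves the following. Dimension counts of this kind go back to Guralnick \cite{Gu92}.

\begin{prop}\label{prop:three}
We have $\dim C_3(\cN)\ge\frac8{15}N^2-O(N)$, whereas $d_3(N)=\frac12N^2+O(N)$.
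\end{prop}

For $r=4$, the maximum of the right side of \eqref{eq:example} is $\frac{25}{42}N^2+O(N)$, while $d_4(N)=\frac{25}{40}N^2+O(N)$. An upper bound therefore has little room for waste.

\section{Centralizers in classical Lie algebras}\label{sec:cent}

\subsection{Coordinates}
Fix a nilpotent $e\in\g$ with $G$-orbit $\cO$, having $m_j$ Jordan blocks of size $j$. We use the usual normal form \cite[\S1]{Ja04}. There are spaces $M_j$ of dimension $m_j$, with invertible Gram matrices $B_j$ satisfying $B_j^t=\eta(-1)^jB_j$, such that $V$ is the direct sum of copies $M_j\lv h$ of $M_j$ for $1\le h\le j$. Different $j$ give orthogonal summands, and for $v,v'\in M_j$,
\[
e\,v\lv h=v\lv{h-1},\qquad
\beta(v\lv h,v'\lv{h'})=(-1)^h\delta_{h+h',j+1}\,v^tB_jv'.
\]
Here $v\lv h=0$ for $h\le0$. We take the entries of $B_j$ in $\{0,\pm1\}$. A star denotes the adjoint with respect to the forms $B_j$. Put
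\[
K_i=\bigoplus_{j\ge i}M_j,\qquad \mu_i=\dim K_i,\qquad a=m_1,\qquad b=m_2 .
\]
All matrices below are extended by zero to square matrices on $K_1$.

An endomorphism $x$ commuting with $e$ is the same as a sequence of square matrices $x[i]$ on $K_i$, through the rule
\[
x\,v\lv h=\sum_i(x[i]B_jv)\lv{i+h-j}\qquad(v\in M_j).
\]
Thus $x[i]$ has blocks $x[i]_{jl}$ of size $m_j\times m_l$, for $j,l\ge i$. Direct substitution gives
\begin{equation}\label{eq:product}
(xy)[h]=\sum_j\ \sum_{i+i'=h+j}x[i]\,B_j\,y[i'],
\end{equation}
where only terms with $i,i'\le j$ are non-zero. It also shows that $x\in\g$ if and only if
\[
x[i]^t=\eta(-1)^{i-1}x[i]\quad\text{for all }i.
\]
In particular
\[
\dim\g_e=\tfrac12\sum_i\mu_i\bigl(\mu_i+\eta(-1)^{i-1}\bigr)
=\tfrac12\sum_{j,l}\min(j,l)\,m_jm_l+O(N),
\]
and $\dim\cO=\dim\g-\dim\g_e$.

\subsection{Rank conditions}
For $x\in\g_e$ put $c_j=x[j]_{j+1,j}B_j\colon M_j\to M_{j+1}$, and $c_0=0$. Then $c_j^*=-x[j]_{j,j+1}B_{j+1}$.

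\begin{dfn}
Let $\fn\subset\g_e$ be the subspace where $x[j]_{jj}=0$ for all $j\le10$. Let $Y\subset\fn$ be the cone defined by
\begin{equation}\label{eq:moment}
(j+1)\,c_j^*c_j=(j-1)\,c_{j-1}c_{j-1}^*\qquad(1\le j\le6).
\end{equation}
Let $S\subset Y^3$ be the cone of commuting triples.
\end{dfn}

The linear part of the next lemma is essentially \cite[Lemma 2.1]{LNS21}.

\begin{lem}\label{lem:rank}
If $x\in\g_e$ and $e+tx\in\overline\cO$ for all $t\in\Bbbk$, then $x\in Y$.
\end{lem}

\begin{proof}
Let $j\le10$ and $v\in M_j$, and put $g=v\lv j$. Since $\rk(e+tx)^j\le\rk e^j$ for all $t$, the vector $g\in\ker e^j$ extends to a power series $g+tg_1+\cdots$ killed by $(e+tx)^j$.

The coefficient of $t$ gives $j\,(x[j]B_jv)\lv1+e^jg_1=0$. Vectors in $e^jV$ have no component in $M_j\lv1$. Hence $x[j]_{jj}=0$, and
\[
g_1\equiv-j\,(x[j]B_jv)\lv{j+1}\pmod{\ker e^j}.
\]
The coefficient of $t^2$ gives
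\[
\tbinom j2e^{j-2}x^2g+j\,e^{j-1}xg_1\in e^jV,
\]
where the first term is absent if $j=1$. Take components in $M_j\lv1$. By \eqref{eq:product} and $x[j]_{jj}=0$, the first term contributes $-\binom j2(c_{j-1}c_{j-1}^*+c_j^*c_j)v$. The second contributes $j^2c_j^*c_jv$; the ambiguity in $g_1$ does not matter, again because $x[j]_{jj}=0$. The sum vanishes, which gives \eqref{eq:moment}.
\end{proof}

The proof of the next lemma follows the method of Kraft and Procesi \cite{KP82}.

\begin{lem}\label{lem:Y}
We have
\[
\dim Y\le\dim\fn-\tfrac12\sum_{j\le6}m_jm_{j+1}+\tfrac14m_7^2+O(N).
\]
In particular $\dim Y\le\frac12\dim\cO+O(N)$.
\end{lem}

\begin{proof}
Fix $j$. The group $H=\GL(M_j)\times\GL(M_{j+1})$ acts on the space $E$ of pairs of maps $c\colon M_j\to M_{j+1}$ and $d\colon M_{j+1}\to M_j$. It preserves the symplectic form $\tr(dc'-d'c)$. Put $\Phi(c,d)=(dc,cd)$. The pairs with $dc$ nilpotent form finitely many orbits, being nilpotent representations of a cyclic quiver. Stabilizers are unit groups of algebras, so the tangent space to the orbit of $y$ is $\fh y$.

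The forms $B_j$ and $B_{j+1}$ have opposite symmetry, so $c^{**}=-c$. Thus $(c,d)\mapsto(-d^*,c^*)$ is an involution of $E$. It is compatible with the involution $A\mapsto-A^*$ of $\fh$. Let $E_0=\{(c,c^*)\}$ and $\fh_0$ be the fixed spaces. For $y\in E_0$, the tangent space to $Hy\cap E_0$ at $y$ lies in $\fh y\cap E_0=\fh_0y$.

The symplectic form is non-degenerate on $E_0$, and the kernel of $d\Phi_y|_{E_0}$ is orthogonal to $\fh_0y$. Since $d\Phi_y$ maps $\fh_0y$ onto $[\fh_0,\Phi(y)]$, we get
\[
2\dim\fh_0y\le\dim E_0+\dim[\fh_0,\Phi(y)].
\]
Let $\cO_j$ and $\cO_{j+1}$ be nilpotent orbits of the isometry groups of $M_j$ and $M_{j+1}$. It follows that
\[
\dim\{c\mid c^*c\in\cO_j,\ cc^*\in\cO_{j+1}\}\le\tfrac12(m_jm_{j+1}+\dim\cO_j+\dim\cO_{j+1}).
\]

By \eqref{eq:moment} and induction, $c_1^*c_1=0$ and each $c_jc_j^*$ with $j\le6$ is nilpotent. Fix its orbit $\cO_{j+1}$, and put $\cO_1=\{0\}$. Once $c_{j-1}$ is chosen, $c_j^*c_j$ is a prescribed point of $\cO_j$. So $c_j$ moves in dimension at most $\frac12(m_jm_{j+1}+\dim\cO_{j+1}-\dim\cO_j)$. Summing over $j\le6$ gives the first bound.

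For the second bound, compare the quadratic forms $2\dim Y$ and $\dim\cO$ in the $m_j$. The $(j,l)$ entry of the latter is $j(l-1)/2$ for $j\le l$. The entry in our bound for the former equals this if $l\le2$, and is at most $j$ if $l\ge3$.
\end{proof}

\subsection{Reduction to triples}
We use a standard projection inequality; compare \cite{Pa26}.

\begin{lem}\label{lem:proj}
Let $X$ be a subvariety of a product of $s$ affine spaces, and let $1\le t\le s$. If each projection of $X$ to $t$ factors has dimension at most $d$, then $\dim X\le sd/t$.
\end{lem}

\begin{proof}
Assume $X$ is irreducible and choose a transcendence basis among the coordinates. Any $t$ factors contain at most $d$ of its members. Now average over the sets of $t$ factors.
\end{proof}

Let $\cX$ be an irreducible component of $C_r(\cN)$. On a dense open subset of $\cX$, the entry $x_1$ lies in a single orbit $\cO$, which we call the \emph{generic orbit} of $\cX$. The connected group $\GL_r$ preserves $\cX$. Hence the span of every tuple in $\cX$ lies in $\overline\cO$. Applying Lemmas \ref{lem:rank} and \ref{lem:proj} to the fibers over $\cO$, we obtain:

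\begin{prop}\label{prop:reduce}
If $r\ge4$, then $\dim\cX\le\dim\cO+\frac{r-1}3\dim S$.
\end{prop}

\section{The cone of triples I: auxiliary estimates}

\begin{lem}\label{lem:lead}
The zero set of a system of polynomials of degree at most $2$ has dimension at most that of the zero set of their quadratic parts.
\end{lem}

\begin{proof}
Intersect the projective closure with the hyperplane at infinity.
\end{proof}

Let $\gamma(a,t)$ be the dimension of the cone of $t\times a$ matrices $h$ with $hB_1h^t=0$. We stratify it by means of a Grassmannian. For a symmetric form this is the estimate for cup product cones in \cite[\S4]{Li25}.

\begin{lem}\label{lem:cone}
(1) If $t\ge a$, then $\gamma(a,t)\le at/2+\sigma(a/2)$.

(2) For all $t$ and all $w\ge0$, we have $2\gamma(a,t)\le at+tw+\frac14(a-w)^2+O(a)$.
\end{lem}

\begin{proof}
The rows of $h$ span an isotropic subspace of some dimension $k\le\min(a/2,t)$. Choosing first this subspace and then the rows, we see that the stratum has dimension
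\[
f(k)=k(a-k)-\tfrac12k(k-\eta)+kt.
\]
If $t\ge a$, then $f$ increases on $[0,a/2]$, which gives (1). In general, using $t\ge k$,
\[
2f(k)-\eta k-at-tw=2ka-3k^2-(a-2k+w)t\le k(a-w-k)\le\tfrac14(a-w)^2.\qedhere
\]
\end{proof}

Let $K$ be a direct sum of some of the $M_j$, and let $\epsilon=\pm1$. Write $\fp^\epsilon(K)$ for the space of endomorphisms $T$ of $K$ which preserve each $K\cap K_j$ and whose diagonal blocks satisfy $T_j^*=\epsilon T_j$.

\begin{lem}\label{lem:flag}
Let $m=\dim K$. The variety
\[
\{(T,\xi)\mid T\in\fp^\epsilon(K),\ \xi^t=\eta\xi,\ \xi T=\epsilon T^t\xi\}
\]
has dimension at most $\frac12m^2+3m$.
\end{lem}

\begin{proof}
Let $T$ be any $m\times m$ matrix, with conjugacy class $C$. The solutions of $\xi T=\epsilon T^t\xi$ are the intertwiners between $T$ and $\epsilon T^t$. By Jordan normal form and the Cauchy--Schwarz inequality, they form a space of dimension at most $m^2-\dim C$. Transposition preserves this space. In a Jordan basis it exchanges the off-diagonal blocks, and the diagonal blocks contribute at most $m$ dimensions. So for either sign,
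\begin{equation}\label{eq:half}
\dim\{\xi\mid\xi^t=\pm\xi,\ \xi T=\epsilon T^t\xi\}\le\tfrac12(m^2+m-\dim C).
\end{equation}

Let $C_j$ be a conjugacy class of endomorphisms of $M_j$. Use \eqref{eq:half} to bound the variety of pairs $(T_j,\xi)$ as above, with $T_j\in C_j$ and with $\xi$ invertible of the same symmetry as $B_j$. All such $\xi$ are congruent to $B_j$, and they form a variety of dimension at least $(m_j^2-m_j)/2$. Therefore
\[
\dim\{T_j\in C_j\mid T_j^*=\epsilon T_j\}\le\tfrac12\dim C_j+m_j.
\]

Next we use \cite[Proposition 1.2]{Lu84}: in a parabolic subgroup, the elements of a conjugacy class $C$ lying over a given point of a class $\bar C$ of the Levi quotient form a set of dimension at most $\frac12(\dim C-\dim\bar C)$. After adding a scalar, this applies to arbitrary matrices. Only finitely many $\bar C=\prod C_j$ occur for a given $C$, so
\[
\dim(C\cap\fp^\epsilon(K))\le\tfrac12\dim C+m.
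\]
There are finitely many classes with a given characteristic polynomial, and that polynomial has $m$ parameters. Together with \eqref{eq:half}, this proves the lemma.
\end{proof}

\section{The cone of triples II: character sums}

The blocks $x[i]_{lj}$ with $i\le j\le l$ determine $x\in\fn$. We sort them into six groups:
\[
\begin{array}{lll}
\sH_2:\ i=j=1,\ l=2; &\quad \sH_3:\ i=j=1,\ l\ge3; &\quad \sZ:\ i=1<j;\\[2pt]
\sC:\ 2\le i=j<l; &\quad \sD:\ i=j=l\ge11; &\quad \sM:\ 2\le i<j.
\end{array}
\]
Thus $\fn=\sH_2\oplus\sH_3\oplus\sZ\oplus\sC\oplus\sD\oplus\sM$, with $\dim\sH_2=ab$ and $\dim\sC=\sum_{2\le j<l}m_jm_l$. The equations of $Y$ involve only $\sH_2$ and $\sC$.

\begin{thm}\label{thm:cone}
(1) There are integers $0\le w_j\le m_j$ $(j\ge3)$, with sum $w$, such that
\begin{align*}
\dim S\le{}&\dim Y+2\dim\fn-2\dim\sC-\tfrac12\mu_3^2-a\mu_2\\
&+aw+\tfrac14(a-w)^2-\sum_jw_j^2+O(N).
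\end{align*}

(2) We have $\dim S\le3\dim\fn-2\dim\sC-\frac34m_4^2+O(N)$.
\end{thm}

The proof occupies this section. The cones $S$ and $Y$ are defined over $\mathbb Z$, and their dimensions in characteristic $0$ agree with those in almost all characteristics. So we may assume $p\ge11$.

We count points over $\mathbb F_q$, for all powers $q$ of $p$. The symbol $\ll$ hides factors independent of $q$. A variety of dimension $d$ defined by equations of bounded degree has $\ll q^d$ points. Conversely, $|S(\mathbb F_q)|\ll q^d$ implies $\dim S\le d$ by the Lang--Weil estimate. In the rest of the section all points are $\mathbb F_q$-rational.

\subsection{Step 1: the alternating forms}
Let $\Xi$ be the space of matrices $\xi$ on $K_2$ with $\xi^t=\eta\xi$, and let $\xi'$ be the block of $\xi$ on $K_3$. For $x,y\in\fn$ put
\[
\omega_\xi(x,y)=\tr\bigl(\xi\,(xy)[1]\bigr)=\sum_j\sum_{i+i'=j+1}\tr\bigl(\xi\,x[i]B_j\,y[i']\bigr).
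\]
Since $(xy)[1]^t=-\eta\,(yx)[1]$, the form $\omega_\xi$ is alternating. In particular it vanishes on commuting pairs. We need three facts about it.

(F1) The space $\sH_2\oplus\sH_3=K_2\otimes M_1$ pairs only with itself. On it, $\omega_\xi$ is the tensor product of the forms $\xi$ and $B_1$, up to sign. Indeed, these blocks occur exactly in the term $j=1$.

(F2) The space $\sZ$ pairs only with $\sC\oplus\sD$. The map $x\mapsto T=\sum_jx[j]B_j$ identifies $\sC$ with the subspace of $\fp^{-1}(K_2)$ where the diagonal blocks vanish. For $z\in\sZ$ we have $\omega_\xi(x,z)=\tr(\xi Tz[1])$. Hence
\[
\sC_\xi:=\{x\in\sC\mid\omega_\xi(x,\sZ)=0\}=\{T\in\sC\mid\xi T=-T^t\xi\}.
\]
Put $\kappa=\dim\sC_\xi$.

(F3) Put $\kappa'=\dim\{T\in\fp^{1}(K_3)\mid\xi'T=T^t\xi'\}$. Then the rank of $\omega_\xi$ on $\sM$ is at least $\frac12\mu_3^2-\kappa'-O(N)$.

To see this, let $x\in\sM$ have only the blocks $x[j-1]_{lj}$ with $3\le j\le l$, and their transposes. Let $y\in\sM$ have only the matrix $y[2]$. Then $T=\sum_{j\ge3}x[j-1]B_j$ runs over $\fp^1(K_3)$, and $\omega_\xi(x,y)=\tr(\xi'Ty[2])$. This vanishes for all such $y$ exactly when $\xi'T=T^t\xi'$. So a submatrix of $\omega_\xi|_\sM$ has rank $\dim\fp^1(K_3)-\kappa'$.

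\subsection{Step 2: degenerate forms are rare}
For $\xi\in\Xi$ and $j\ge3$, let $W_j$ be the image of $K_j\cap\ker\xi$ in $M_j$. Put
\[
w_j=\dim W_j,\qquad w=\sum_jw_j=\dim(K_3\cap\ker\xi),\qquad v=\dim\ker\xi'.
\]
Let $M_2'\subset M_2$ be the subspace orthogonal to $\ker\xi'$ under $\xi$. Its dimension is $b'=b-v+w$.

Partition $\Xi$ into \emph{strata} according to the values of $\kappa$, $\kappa'$, $v$ and the $w_j$. The number of strata is bounded independently of $q$.

\begin{lem}\label{lem:density}
The proportion $\pi$ of $\Xi$ occupied by a stratum satisfies
\[
\pi\ll q^{-\kappa-\frac12\sum w_j^2+O(N)}\qquad\text{and}\qquad
\pi\ll q^{-\kappa'-b'w+O(N)}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:flag}, the average over $\xi$ of the number of $T\in\fp^{-1}(K_2)$ with $\xi T=-T^t\xi$ is $\ll q^{O(N)}$. The solutions with zero diagonal blocks form $\sC_\xi$. There are further solutions. Take a skew-adjoint endomorphism of $M_j$ with image in $W_j$, compose it with a section $W_j\to K_j\cap\ker\xi$, and extend by zero. The resulting $T$ has $\xi T=0$. So the space of solutions has dimension at least $\kappa+\sum\binom{w_j}2$. The first bound follows from Markov's inequality.

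In the same way, Lemma \ref{lem:flag} for $\fp^1(K_3)$ shows that the proportion of $\xi'$ with a given $\kappa'$ is $\ll q^{-\kappa'+O(N)}$. Given $\xi'$, the pairing between $M_2$ and $\ker\xi'$ is a uniformly distributed $b\times v$ matrix. It has rank $v-w$ with probability $\ll q^{-b'w}$.
\end{proof}

\subsection{Step 3: proof of part (1)}
Let $\psi$ be a non-trivial additive character of $\mathbb F_q$, and put
\[
F(\xi_1,\xi_2,\xi_3)=\sum_{(x_1,x_2,x_3)\in Y^3}
\psi\bigl(\omega_{\xi_1}(x_2,x_3)+\omega_{\xi_2}(x_3,x_1)+\omega_{\xi_3}(x_1,x_2)\bigr).
\]
By orthogonality of characters, $|S(\mathbb F_q)|$ is at most the average of $F$ over $\Xi^3$. The function $F$ is invariant under cyclic permutations. At the cost of a factor $3$, it is enough to sum $|F|$ over the triples in which the stratum of $\xi:=\xi_1$ is at least as large as those of $\xi_2$ and $\xi_3$. For a given stratum of $\xi$, these triples make up a proportion $\ll\pi^3$ of $\Xi^3$.

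Fix such a triple. We sum first over the $\sZ$-parts of $x_1,x_2,x_3$, and over the $\sM$-parts and $\sH_3$-parts of $x_2,x_3$. These variables are unconstrained, and by (F1) and (F2) the sum is a product of three sums. Recall that for a bilinear form $\omega$ on a space $E$ and linear forms $\lambda,\lambda'$,
\[
\Bigl|\sum_{y,y'\in E}\psi\bigl(\omega(y,y')+\lambda(y)+\lambda'(y')\bigr)\Bigr|\le q^{2\dim E-\rk\omega}.
\]
For alternating $\omega$, the sum is zero unless $\lambda$ and $\lambda'$ vanish on the radical.

\begin{itemize}
\item The sum over $\sZ$ is at most $q^{3\dim\sZ}$. It vanishes unless the $\sC$-parts of $x_2$ and $x_3$ lie in certain cosets of $\sC_\xi$. These cosets are determined by $x_1$ modulo $\sZ$ and by the $\sD$-parts of $x_2,x_3$.
\item The sum over $\sM$ has absolute value at most $q^{2\dim\sM-\mu_3^2/2+\kappa'+O(N)}$, by (F3).
\item The sum over $\sH_3$ has absolute value at most $q^{2\dim\sH_3-a(\mu_3-v)}$. It vanishes unless the $\sH_2$-parts of $x_2$ and $x_3$ lie in certain cosets of $M_2'\otimes M_1$, determined by $x_1$ modulo $\sZ$.
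\end{itemize}

Now count the values of the remaining variables that give a non-zero product. There are $\ll q^{\dim Y-\dim\sZ}$ choices for $x_1$ modulo $\sZ$. There are then at most $q^{2\dim\sD+2\kappa}$ choices for the $\sD$-parts and $\sC$-parts of $x_2,x_3$. Finally, let $h$ be the $\sH_2$-part of $x_2$ or of $x_3$. Equation \eqref{eq:moment} for $j=2$ prescribes $hB_1h^t$. By Lemma \ref{lem:lead}, there are $\ll q^{\gamma(a,b')}$ such $h$ in a coset of $M_2'\otimes M_1$.

We multiply these bounds, using Lemma \ref{lem:cone}(2) and $\mu_3-v+2b-b'=\mu_2-w$. The result is $|F|\ll q^{A+O(N)}$, where
\begin{align*}
A={}&\dim Y+2\dim\fn-2\dim\sC-\tfrac12\mu_3^2-a(\mu_2-w)+\tfrac14(a-w)^2\\
&+2\kappa+\kappa'+b'w.
\end{align*}
Using the first bound of Lemma \ref{lem:density} twice and the second once, we get
\[
\pi^3\ll q^{-2\kappa-\sum w_j^2-\kappa'-b'w+O(N)}.
\]
In the product $\pi^3|F|$ the terms $2\kappa$, $\kappa'$ and $b'w$ cancel. Summing over the strata proves part (1).

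\subsection{Step 4: proof of part (2)}
In the definition of $F$, sum only over the triples in $Y^3$ for which the block $[x_\alpha,x_{\alpha'}][2]_{44}$ vanishes for all $\alpha,\alpha'$. This set contains $S$ and is cyclically symmetric. By \eqref{eq:product}, its equations do not involve $\sZ$. So the sum over $\sZ$ again confines the $\sC$-parts of $x_2,x_3$ to cosets of $\sC_\xi$. This time we bound the sum over all other variables by the number of its terms.

The operators $T_\alpha=x_\alpha[3]_{44}B_4$ are self-adjoint. Once all other blocks are fixed, the new equations prescribe the commutators $[T_\alpha,T_{\alpha'}]$. Two self-adjoint operators $T,T'$ commute exactly when $(B_4T')T=T^t(B_4T')$. By Lemma \ref{lem:flag} for $\fp^1(M_4)$ and Lemma \ref{lem:lead}, each pair $(T_\alpha,T_{\alpha'})$ moves in dimension at most $\frac12m_4^2+O(N)$. By Lemma \ref{lem:proj}, the triple moves in dimension at most $\frac34m_4^2+O(N)$, out of $\frac32m_4^2+O(N)$. Hence
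\[
|F|\ll q^{3\dim\fn-2\dim\sC+2\kappa-\frac34m_4^2+O(N)}.
\]
Since $\pi^3\le\pi^2\ll q^{-2\kappa+O(N)}$, part (2) follows. \qed

\section{Dimension calculation}

\subsection{Orbits with many blocks of size other than two}

\begin{lem}\label{lem:far}
For every $\varepsilon>0$ there is a $\delta>0$, depending only on $\varepsilon$, such that $N-2m_2\ge\varepsilon N$ implies
\[
\dim\cO+\dim S\le(\tfrac58-\delta)N^2+O(N).
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:cone}(1) and Lemma \ref{lem:Y}, we have $2(\dim\cO+\dim S)\le\frac54N^2+Q+O(N)$, where
\[
Q=\sum_{j,l}A_{jl}m_jm_l+a^2-\tfrac12(a-w)^2+w^2-2\sum_jw_j^2 .
\]
Here $(A_{jl})$ is symmetric, and for $j\le l$,
\[
A_{jl}=j\bigl(2-\tfrac l4\bigr)-3\cdot\mathbf 1_{j=l\le10}-\tfrac12\mathbf 1_{l=j+1\le7}+\tfrac12\mathbf 1_{j=l=7}
-\mathbf 1_{j=1<l}-2\cdot\mathbf 1_{2\le j<l}-\mathbf 1_{j\ge3}.
\]
The entries $4A_{jl}$ with $j\le l\le7$ are
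\[
\begin{array}{c|rrrrrrr}
j\backslash l&1&2&3&4&5&6&7\\\hline
1&-5&0&1&0&-1&-2&-3\\
2&&0&0&0&-2&-4&-6\\
3&&&-1&-2&-3&-6&-9\\
4&&&&0&-2&-4&-8\\
5&&&&&-1&-4&-7\\
6&&&&&&-4&-8\\
7&&&&&&&-7
\end{array}
\]
The only positive entry $A_{jl}$ with $j\le l$ is $A_{13}$.

Write $w^2-2\sum w_j^2=2\sum_{j<l}w_jw_l-\sum w_j^2$, and recall that $w_j\le m_j$. If $3\le j<l$ and $l\ge6$, then $A_{jl}\le-1$, so the term $2w_jw_l$ is absorbed. If $3\le j<l\le5$, then $A_{jl}\le-\frac12$, so half of it is absorbed. Also $A_{jl}+1\le-jl/36$ for $9\le j\le l$. Therefore
\begin{align*}
Q\le{}&-\tfrac14(a-m_3)^2-\tfrac12(a-w)^2-\tfrac12\sum_{3\le j<l\le5}(w_j-w_l)^2\\
&-\tfrac14\sum_{j=5}^8m_j^2-\tfrac1{36}\Bigl(\sum_{j\ge9}jm_j\Bigr)^2.
\end{align*}
In particular $Q\le0$. The inequality shows in turn that the following are all $O(\sqrt{-Q})$: first $\sum_{j\ge5}jm_j$, then $\sum_{j\ge5}w_j$, then $w_3$ and $w_4$, then $a$, and then $m_3$. Put $\theta=N-2m_2-4m_4$. We conclude that, for an absolute $\delta_0>0$,
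\[
\dim\cO+\dim S\le\tfrac58N^2-\delta_0\theta^2+O(N).
\]

Up to errors $O(\theta N+N)$ we have
\[
\dim\cO=b^2+6bm_4+6m_4^2,\quad
\dim\fn=\tfrac12b^2+2bm_4+\tfrac32m_4^2,\quad
\dim\sC=bm_4 .
\]
So Theorem \ref{thm:cone}(2) gives
\[
\dim\cO+\dim S\le\tfrac58N^2-\tfrac14m_4^2+O(\theta N+N).
\]
By hypothesis $\theta+4m_4\ge\varepsilon N$. Use the second bound if $\theta/N$ is less than a small multiple of $\varepsilon^2$, and the first bound otherwise.
\end{proof}

\begin{prop}\label{prop:far}
Let $\varepsilon>0$, and let $N$ be large in terms of $\varepsilon$ alone. Let $r\ge4$, and let $\cX$ be a component of $C_r(\cN)$ whose generic orbit has $N-2m_2\ge\varepsilon N$. Then $\dim\cX<d_r(N)$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:reduce}. If $\dim\cO\ge(\frac14-\frac\delta2)N^2$, bound $\dim S$ by Lemma \ref{lem:far}. Otherwise use $\dim S\le3\dim Y\le\frac32\dim\cO+O(N)$. In both cases
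\[
\dim\cX\le\tfrac{r+1}8N^2-\tfrac{r-1}6\delta N^2+O(rN).
\]
On the other hand, $d_r(N)=\frac{r+1}8N^2+O(rN)$.
\end{proof}

\subsection{The remaining orbits}
Put $\nu=\sum_{j\ge3}jm_j$, so that $N=a+2b+\nu$. Put
\[
\tau=\nu-2\mu_3=\sum_{j\ge3}(j-2)m_j .
\]

\begin{lem}\label{lem:near}
If $b\ge a$, then $\dim S\le3\sigma(b+a/2)+3b\mu_3+O((a+\nu)\nu)$.
\end{lem}

\begin{proof}
For $(x_1,x_2,x_3)\in S$ put $z_\alpha=x_\alpha[1]_{22}$. Let $u_\alpha$ be the $b\times\mu_3$ matrix with blocks $B_2\,x_\alpha[2]_{2l}$, $l\ge3$. Stratify $S$ by the dimension $k$ of the span $U$ of all columns of $u_1,u_2,u_3$.

The $u_\alpha$ move in dimension $k(b-k)+3k\mu_3$, and $k\le3\mu_3$. Given them, each $\sH_2$-part moves in dimension at most $\gamma(a,b)$, by \eqref{eq:moment} and Lemma \ref{lem:lead}. All other blocks except the $z_\alpha$ contribute at most $3b\mu_3+O((a+\nu)\nu)$. Once all of these are chosen, the vanishing of $[x_\alpha,x_{\alpha'}][1]_{2l}$ for $l\ge3$ prescribes the three matrices
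\[
z_\alpha u_{\alpha'}-z_{\alpha'}u_\alpha .
\]
We claim that this linear system in the $z_\alpha$ has rank at least $k(b-k)$.

Choose a basis whose first $k$ vectors span $U$. The last $b-k$ rows of $z_\alpha$ restrict to arbitrary linear forms on $U$. So it suffices to find a $k$-dimensional subspace of $(U^*)^3$ on which
\[
(\zeta_1,\zeta_2,\zeta_3)\mapsto(\zeta_1u_2-\zeta_2u_1,\ \zeta_2u_3-\zeta_3u_2,\ \zeta_3u_1-\zeta_1u_3)
\]
is injective. Write $U=U_1\oplus U_2\oplus U_3$, where $U_1=\operatorname{im}u_1$ and $U_1\oplus U_2=\operatorname{im}u_1+\operatorname{im}u_2$. Take $\zeta_2\in U_1^*$, $\zeta_3\in U_2^*$ and $\zeta_1\in U_3^*$. The vanishing of the three entries forces $\zeta_2=0$, then $\zeta_3=0$, then $\zeta_1=0$. This proves the claim.

Thus the $z_\alpha$ move in dimension at most $3\sigma(b)-k(b-k)$. It remains to add up and to use $\sigma(b)+\gamma(a,b)\le\sigma(b+a/2)$, which is Lemma \ref{lem:cone}(1).
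\end{proof}

\begin{prop}\label{prop:near}
Let $\varepsilon>0$ be smaller than a suitable absolute constant. Let $r\ge4$, and let $\cX$ be a component of $C_r(\cN)$ whose generic orbit has $N-2m_2\le\varepsilon N$ and $\tau\ge1$. Then
\[
\dim\cX\le(r+1)\sigma(N/2)-\tfrac15(r-3)\tau N.
\]
\end{prop}

\begin{proof}
The formula for $\dim\g_e$ gives
\[
\dim\cO=2\sigma(b)+ab+2b(\nu-\mu_3)+O((a+\nu)\nu).
\]
We have $2\sigma(b)+ab\le2\sigma(b+a/2)+1$. Since $\nu\ge3$, we also have $\sigma(b+a/2)\le\sigma(N/2)-b\nu/2$. So Proposition \ref{prop:reduce} and Lemma \ref{lem:near} give
\[
\dim\cX\le(r+1)\sigma(N/2)-\tfrac12(r-3)b\tau+O(r(a+\nu)\nu).
\]
Now $b\ge(1-\varepsilon)N/2$. The error term is $O(\varepsilon(r-3)\tau N)$, because $r\le4(r-3)$ and $\nu\le3\tau$.
\end{proof}

\section{Top-dimensional irreducible components}

Let $\mathcal A\subset\g^r$ be the union that appears in Theorem \ref{thm:main}.

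\begin{lem}\label{lem:A}
The set $\mathcal A$ is closed in $C_r(\cN)$ and of pure dimension $d_r(N)$. It has two components for $\mathfrak{so}_{2n}$ and one otherwise. All entries of its tuples satisfy $x^3=0$. Here we assume $r\ge2$ and $n\ge3$.
\end{lem}

\begin{proof}
Elements of $\fa(W)$ kill $W^\perp$, so all products in $\fa(W)$ vanish. Let $N$ be odd. An element $x\in\fa(L,W)$ maps $V\to W^\perp\to W\to0$. So $x^3=0$, and its products with $\fa(W)$ vanish. As $\fa(W)$ has codimension one in $\fa(L,W)$, the latter is abelian.

The parameter $W$, respectively $(L,W)$, runs over a projective variety of dimension $\sigma(n)$, respectively $\sigma(n)+2n-1$. This variety has the stated number of components. A general tuple determines the parameter: $\sum x_\alpha V$ equals $W$ for even $N$ and $W^\perp$ for odd $N$, and in the odd case $L=x_1^2V$.
\end{proof}

For odd $N$, Proposition \ref{prop:near} does not exclude $\tau=1$, that is, a single block of size $3$ and no larger block. We treat this case separately.

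\begin{lem}\label{lem:odd}
Let $\varepsilon$ be small and $N=2n+1$ large, both in absolute terms. Let $r\ge4$, and let $\cX$ be a component of $C_r(\cN)$ whose generic orbit has $N-2m_2\le\varepsilon N$ and $\tau=1$. Then $\cX\subset\mathcal A$ or $\dim\cX<d_r(N)$.
\end{lem}

\begin{proof}
Take a general tuple in $\cX$. Every $x$ in its span has $x^3=0$ and $\rk x^2\le1$. By polarization, all triple products of the $x_\alpha$ vanish. Put
\[
U=\sum x_\alpha V,\qquad W=U\cap U^\perp,\qquad L=\sum x_\alpha x_{\alpha'}V .
\]
Since $U^\perp=\bigcap\ker x_\alpha$, we have $L\subset W$ and $x_\alpha\in\fa(L,W)$. Write $\dim W=n-i$ and $\dim L=m\ge1$. We claim that
\begin{equation}\label{eq:m}
m(m-1)\le2i.
\end{equation}

For $x=\sum t_\alpha x_\alpha$, the symmetric form $\beta(xv,xv')$ has rank one over $\Bbbk(t_1,\dots,t_r)$. By unique factorization it equals $g\,\lambda(v)\lambda(v')$, where $g$ is a homogeneous polynomial, $\lambda$ is a homogeneous polynomial with values in $V^*$, and $\deg g+2\deg\lambda=2$. If $\deg\lambda=0$, then $m=1$ and we are done. Otherwise we may take $g=1$ and $\lambda=\sum t_\alpha\lambda_\alpha$. Since the $x_\alpha$ commute,
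\[
2\beta(x_\alpha v,x_{\alpha'}v')=\lambda_\alpha(v)\lambda_{\alpha'}(v')+\lambda_{\alpha'}(v)\lambda_\alpha(v').
\]
The $\lambda_\alpha$ span a space of dimension $m$, say with basis $\lambda_1,\dots,\lambda_m$. Choose dual vectors $v_1,\dots,v_m$. The vectors $x_\alpha v_{\alpha'}\in W^\perp$, for distinct $\alpha,\alpha'\le m$, have an invertible Gram matrix. So $m(m-1)\le\dim W^\perp/W=2i+1$, and \eqref{eq:m} follows by parity.

If $i=0$, then $m=1$ and $\cX\subset\mathcal A$. Suppose $i\ge1$. By \eqref{eq:m}, $m\le i+1$ and $m\le\sqrt N+1$. Since $b\le\rk x_1\le\dim W+m$, we get
\[
i\le\varepsilon N/2+\sqrt N+1<n/15 .
\]
The space $\fa(L,W)$ has dimension $\binom{n-i}2+m(2i+1)$. The pair $(L,W)$ moves in dimension at most $\binom{n-i}2+(2i+1+m)n$. Hence
\begin{align*}
d_r(N)-\dim\cX&\ge(r+1)i(n-i)-(2i-1+m)n-rm(2i+1)\\
&\ge i\bigl((r-2)n-(7r+1)i\bigr)>0.\qedhere
\end{align*}
\end{proof}

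\begin{thm}\label{thm:nil}
If $N$ exceeds an absolute constant and $r\ge4$, then every component of $C_r(\cN)$ of dimension at least $d_r(N)$ is a component of $\mathcal A$.
\end{thm}

\begin{proof}
Fix $\varepsilon$ small enough for Proposition \ref{prop:near} and Lemma \ref{lem:odd}. Let $\cX$ be such a component. By Lemma \ref{lem:A}, it suffices to show $\cX\subset\mathcal A$. By Proposition \ref{prop:far}, the generic orbit has $N-2m_2\le\varepsilon N$.

Suppose $\tau=0$. Then $x^2=0$ on the span of every tuple in $\cX$, so all products $x_\alpha x_{\alpha'}$ vanish. Hence $\sum x_\alpha V$ lies in a maximal isotropic subspace, and $\cX\subset\mathcal A$.

Suppose $\tau\ge1$. If $N$ is even, then $d_r(N)=(r+1)\sigma(N/2)$, which contradicts Proposition \ref{prop:near}. If $N$ is odd, then
\[
(r+1)\sigma(N/2)-d_r(N)=(r+1)\bigl(\tfrac n2-\tfrac18\bigr)-2n-r+1<\tfrac14(r-3)N.
\]
So Proposition \ref{prop:near} forces $\tau=1$, and Lemma \ref{lem:odd} applies.
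\end{proof}

\section{Arbitrary tuples and Frobenius kernels}\label{sec:last}

To pass to $C_r(\g)$ we need a crude bound for the general linear factors of Levi subalgebras.

\begin{lem}\label{lem:gl}
There is an absolute constant $\rho<\frac12$ such that, for $r\ge4$, the variety of commuting nilpotent $r$-tuples in $\mathfrak{gl}_m$ has dimension at most $m^2+\rho(r-3)m^2$.
\end{lem}

\begin{proof}
Use the coordinates of Section \ref{sec:cent} with $B_j=1$ and no symmetry condition on the $x[i]$. Read $c_j^*$ as the independent block $-x[j]_{j,j+1}$. The proof of Lemma \ref{lem:rank} does not use the form. The proof of Lemma \ref{lem:Y}, with $E,\fh$ in place of $E_0,\fh_0$, gives
\[
\dim Y\le z-\sum_{j\le10}m_j^2-\sum_{j\le6}m_jm_{j+1}+\tfrac12m_7^2\le\tfrac12(m^2-z),
\]
where $z=\sum\mu_i^2$ is the dimension of the centralizer. As also $\dim Y\le z$, we get $\dim Y\le m^2/3$.

A component with this generic orbit has dimension at most
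\[
m^2+(3\dim Y-z)+(r-4)\dim Y.
\]
Put $y_j=jm_j$, so that $\sum y_j=m$. Comparing coefficients gives
\[
3\dim Y-z\le\tfrac12m^2-\Bigl(\tfrac32y_1^2-\tfrac13y_1y_3+\tfrac16y_3^2+\tfrac14y_2^2+\tfrac3{16}y_4^2+\tfrac1{10}\bigl(\textstyle\sum_{j\ge5}y_j\bigr)^2\Bigr).
\]
The form in parentheses is positive definite in five variables whose sum is $m$. So it is at least a positive constant times $m^2$.
\end{proof}

\begin{thm}\label{thm:all}
If $N$ exceeds an absolute constant and $r\ge4$, then $C_r(\g)\smallsetminus C_r(\cN)$ has dimension less than $d_r(N)$.
\end{thm}

\begin{proof}
A commuting tuple decomposes $V$ into generalized joint eigenspaces,
\[
V=V_0\oplus\bigoplus_{\pm\chi\ne0}(V_\chi\oplus V_{-\chi}).
\]
Here $V_0$ is non-degenerate and $V_{-\chi}$ is dual to $V_\chi$. Put $n_\chi=\dim V_\chi$ and $u=\sum n_\chi$, with one term for each pair $\pm\chi$. If the tuple is not nilpotent, then $1\le u\le n$.

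The decomposition moves in dimension $\sigma(N)-\sigma(N-2u)-\sum n_\chi^2$, and the eigenvalues in dimension at most $ru$. The nilpotent tuple on $V_0$ moves in dimension at most $d_r(N-2u)+O(r)$. This follows from Theorem \ref{thm:nil} if $N-2u$ is large, and is trivial otherwise. By Lemma \ref{lem:gl}, the tuples with given $n_\chi$ form a set of dimension at most
\[
\sigma(N)-\sigma(N-2u)+d_r(N-2u)+\rho(r-3)u^2+O(ru).
\]
For $N$ of fixed parity, $d_r(N)-\sigma(N)$ is a quadratic polynomial in $n$, with leading coefficient $(r-3)/2$ and other coefficients $O(r)$. Since $n^2-(n-u)^2\ge un\ge u^2$, the displayed quantity is at most
\[
d_r(N)-(\tfrac12-\rho)(r-3)un+O(ru).
\]
This is less than $d_r(N)$ once $n$ exceeds an absolute constant.
\end{proof}

Theorem \ref{thm:main} follows from Lemma \ref{lem:A} and Theorems \ref{thm:nil} and \ref{thm:all}.

\begin{proof}[Proof of Corollary \ref{cor:frob}]
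For symplectic and orthogonal groups, the spectrum of $H^{\mathrm{ev}}(G_{(r)},\Bbbk)$ is homeomorphic to the scheme of commuting $r$-tuples in $\g$ whose entries satisfy $x^p=0$; see \cite[Lemmas 1.7 and 1.8]{SFB97a} and \cite[Theorem 5.2]{SFB97b}. By Lemma \ref{lem:A}, its underlying variety lies between $\mathcal A$ and $C_r(\cN)$. Both have dimension $d_r(N)$.
\end{proof}

\end{document}
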